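\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{A short proof that nested prismatoids\\ have an edge-unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
{\em A prismatoid, the convex hull of two convex polygons in parallel planes,
is nested if one of the polygons projects orthogonally into the other.
Radons proved that it can then be cut along edges and laid out in the plane
without overlap. We give a short, self-contained proof. The idea is to extend
the height on each unfolded lateral facet to an affine function on the plane.
Non-overlap then comes down to the monotonicity of sine and cosine.}

\section{Introduction}

By a \emph{polytope} we mean the surface of a three-dimensional convex
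polytope. Cutting it open along a spanning tree of its edges leaves a disk,
which can be laid out in the plane facet by facet. The layout is an
\emph{edge-unfolding}. It is \emph{simple} if it is one-to-one on the disk,
boundary included. D\"urer's problem, whose modern form is due to Shephard
\cite{She75}, asks whether a simple edge-unfolding always exists. Ghomi showed
that one exists after a suitable affine transformation \cite{Gho14}, and
O'Rourke treated nearly flat, acutely triangulated convex caps \cite{OR18}.

\subsection{Unfoldings of prismatoids}

A \emph{prismatoid} $P$ is the surface of the convex hull of two convex
polygons in distinct parallel planes, the \emph{top} $A$ and the \emph{base}
$B$. The other facets are \emph{lateral} and make up the \emph{band}. We call
$P$ \emph{nested} if, with the two polygons suitably named, the orthogonal
projection of $A$ to the plane of $B$ lies in $B$. The boundaries may touch.

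D\"urer's problem is open even for prismatoids \cite{OR26}. Petal unfoldings,
which spread the lateral facets around the base, work if the top is omitted
\cite{OR12}, and for tall prismatoids \cite{BDM21}. Band unfoldings keep the
band in one piece. A nested band can be unfolded without overlap after a
single cut \cite{ADL08}, but there may be no room for the top \cite{OR07}.
O'Rourke has recently characterized when this approach succeeds \cite{OR26}.
Radons settled the nested case by cutting the band twice \cite{Rad24}.

\subsection{Main result}

We give a new proof of Radons' theorem.

\begin{theorem}\label{thm:main}
Every nested prismatoid has a simple edge-unfolding.
\end{theorem}

The plan of the unfolding is taken from \cite{Rad24}: halve the band, attach
the top near the middle of one half, and attach the other half to the base at
its end. So is the idea that unfolding pushes the latter half away from a line
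perpendicular to its attaching edge. That flattening decreases the turns of
horizontal sections is also known \cite{OR00,ADL08,Rad24}; we include the
short computation.

What changes is the proof of non-overlap. The argument in \cite{Rad24}
enlarges the halves by auxiliary trapezoids, places the top using a result on
radially monotone paths from \cite{OR18}, deforms the boundary paths of a flat
prismatoid vertex by vertex, and splits into two cases according to the angles
of $B$. None of these steps is needed here. We compare the height of a point
with the values of certain affine functions at its unfolded image. This shows
both that each half is embedded and that the top fits. One linear inequality
then separates the halves, for an arbitrary choice of the first attaching
edge. The proof relies on none of the results cited above.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and compares the band with its
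unfolding. In Section~\ref{sec:cut} we place the top and choose the cuts.
Section~\ref{sec:glue} completes the proof.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be nested, with $B$ in the plane $z=0$ and $A$ in the plane $z=h>0$.
A point $p$ has coordinates $x(p),y(p)$ and \emph{height} $z(p)$. Its
projection to $z=0$ is $\tilde p$, and its image under an unfolding is
$\bar p$. By nestedness, $\tilde p\in B$ for all $p\in P$. The horizontal
vector $u(\theta)=(\cos\theta,\sin\theta)$ and its positive multiples are said
to have \emph{direction} $\theta$.

\subsection{Level paths and height functions}

At each height in $[0,h]$, the section of the band is the boundary of a convex
polygon. We orient it counterclockwise as seen from above, and number the
lateral facets $F_0,\dots,F_n$ in this order. The section runs through $F_j$
along a segment whose direction $\theta_j$ does not depend on the height. At
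height $0$ or $h$ this segment is either an edge of $B$ or $A$, or a single
point. We have $\theta_0<\dots<\theta_n<\theta_0+2\pi$, and consecutive
directions differ by less than $\pi$.

A \emph{short piece} is a strip $M$ of consecutive facets $F_r,\dots,F_s$ with
$\theta_s-\theta_r<\pi$. Its horizontal sections are its \emph{level paths}.

All facets are laid out with their outer side up. The horizontal segments of
$F_j$ then acquire a common direction $\ph_j$ in the plane, and height
increases to their left. Let $z_j\colon\R^2\to\R$ be the affine function with
\[
  z_j(\bar p)=z(p)\qquad\text{for all }p\in F_j .
\]
Its gradient is $c_j\,u(\ph_j+\pi/2)$ for some $c_j>0$. Hence
\begin{equation}\label{eq:step}
  z_j\bigl(w+\ell\,u(\theta)\bigr)-z_j(w)=c_j\,\ell\,\sin(\theta-\ph_j)
  \qquad(w\in\R^2).
\end{equation}

\subsection{Flattening reduces turns}

\begin{observation}\label{obs:turn}
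In the unfolding of a short piece, the angles $\ph_j$, which are defined
modulo $2\pi$, can be chosen so that
\[
  0\le\ph_k-\ph_j<\theta_k-\theta_j\qquad\text{for all }j<k .
\]
\end{observation}

\begin{proof}
It suffices to treat $k=j+1$. Let the common edge of $F_j$ and $F_k$ run from
$b\in B$ to $a\in A$. The lines through $b$ with directions $\theta_j$ and
$\theta_k$ have $B$ on their left, and $\tilde a\in B$. So
$\tilde a-b=\rho\,u(\psi)$ with $\rho\ge0$ and
$\theta_k\le\psi\le\theta_j+\pi$. Put $c=\rho/|a-b|<1$ and
$G(\sigma)=\arccos(c\cos\sigma)$.

For $\nu\in\{j,k\}$, the angle between $a-b$ and $u(\theta_\nu)$ is
$G(\psi-\theta_\nu)$. Unfolding preserves this angle, so $\bar a-\bar b$ has
direction $\ph_\nu+G(\psi-\theta_\nu)$ for both values of $\nu$. Thus we may
take
\[
  \ph_k-\ph_j=G(\psi-\theta_j)-G(\psi-\theta_k).
\]
Both arguments of $G$ lie in $[0,\pi]$, and on this interval
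\[
  0\le G'(\sigma)=\frac{c\sin\sigma}{\sqrt{1-c^2+c^2\sin^2\sigma}}<1 .
  \qedhere
\]
\end{proof}

\section{Placing the top and choosing the cuts}\label{sec:cut}

\subsection{Two observations about short pieces}

Let $M$ be a short piece with facets $F_r,\dots,F_s$.

\begin{observation}\label{obs:band}
We have $z_j(\bar p)\ge z(p)$ for all $p\in M$ and $r\le j\le s$, and the
unfolding of $M$ is one-to-one.
\end{observation}

\begin{proof}
By Observation~\ref{obs:turn}, the level path through $p$ unfolds to a path
with directions $\ph_r\le\dots\le\ph_s<\ph_r+\pi$. By \eqref{eq:step}, the
function $z_j$ is nonincreasing along this path before the segment in
$\bar F_j$, and nondecreasing after it. On that segment it equals $z(p)$. This
proves the inequality.

If $\bar p=\bar q$ with $q\in F_j$, then $z(q)=z_j(\bar p)\ge z(p)$, and by
symmetry $z(q)=z(p)$. So $p$ and $q$ lie on the same level path. Its image
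advances strictly in the direction $(\ph_r+\ph_s)/2$, whence $p=q$.
\end{proof}

\begin{observation}\label{obs:top}
Suppose that $M$ contains an edge of $A$. Among such edges, let $f$ be one
whose direction is closest to $\mu=(\theta_r+\theta_s)/2$. Let $N$ be $M$ with
$A$ attached along $f$. Then the unfolding of $N$ is one-to-one, and
$z_j\ge0$ on $\bar N$ for $r\le j\le s$.
\end{observation}

\begin{proof}
Since $z_j\le h$ on $\bar F_j$, both claims follow from
Observation~\ref{obs:band} once we show that, for each $j$,
\begin{equation}\label{eq:top}
  z_j(\bar q)>h\qquad\text{for all }q\in A\setminus f .
\end{equation}
Let $f\subset F_i$. Reflecting $P$ if necessary, assume $j\ge i$. Rotate the
unfolding so that $\ph_i=\theta_i$. Then $\bar A$ is a translate of $A$, and
$\theta_i\le\ph_k<\theta_k$ for $k>i$. We know that $z_j\ge h$ on $\bar f$. So
it is enough to prove \eqref{eq:top} for points $q\notin f$ at which
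$z_j(\bar q)$ attains its minimum over $A$.

By \eqref{eq:step}, the function $z_j$ is nonincreasing exactly along the
edges of $\bar A$ with directions in $[\ph_j-\pi,\ph_j]$, and $\bar f$ is one
of them. Hence $q$ is reached from the terminal vertex $a$ of $f$ by walking
counterclockwise along edges of $A$ with $\theta_i<\theta_k\le\ph_j$. These
have $i<k\le j$. Let $\ell_k\ge0$ be the length of $F_k\cap A$, and let
$m_k\in[0,\ell_k]$ be the length walked in it. Some $m_k$ is positive.

Compare this walk in $\bar A$ with the walk from $\bar a$ along the top of
$\bar M$ to $\bar F_j$, which ends where $z_j=h$. Applying \eqref{eq:step} to
both gives
\[
  z_j(\bar q)-h
  =c_j\sum_{i<k\le j}
   \bigl(\ell_k\sin(\ph_j-\ph_k)-m_k\sin(\ph_j-\theta_k)\bigr).
\]
The terms with $m_k=0$ are nonnegative. If $m_k>0$, then $F_k$ contains an
edge of $A$, and $\theta_k>\mu$, since otherwise that edge would be closer to
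$\mu$ than $f$. Therefore
\[
  0\le\ph_j-\theta_k<\ph_j-\ph_k\le\theta_j-\theta_k<\pi/2 ,
\]
and the term is positive. This proves \eqref{eq:top}.
\end{proof}

\subsection{The cuts}

Let $e$ be any edge of $B$. Choose coordinates in which $e$ lies on the
$x$-axis and $B$ lies in $y\ge0$, and number the facets so that
$e\subset F_0$ and $\theta_0=0$. The edge vectors of $B$ sum to zero, so some
edge $e'$ of $B$ has its direction $\theta'$ in $(\pi/2,3\pi/2)$. Reflecting
$P$ in the plane $x=0$ replaces $\theta'$ by $2\pi-\theta'$. We may therefore
assume
\[
  \pi\le\theta'<3\pi/2 .
\]
Divide the band into two short pieces: $M^-$ consists of the facets with
$\theta_j\in[0,\pi)$, and $M^+$ of those with $\theta_j\in[\pi,2\pi)$. Then
$e\subset M^-$ and $e'\subset M^+$. Some edge vector of $A$ has a negative
$y$-coordinate, so $M^+$ contains an edge of $A$. Choose $f$ and form $N$ from
$M^+$ and $A$ as in Observation~\ref{obs:top}.

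Cut the two lateral edges between $M^-$ and $M^+$, and all edges of $A$ and
$B$ except $e$, $e'$ and $f$; see Figure~\ref{fig:unfold}. The uncut edges join
the facets in a tree. By planar duality, the cut edges form a spanning tree of
the edge graph.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,baseline={(0,1.5)}]
  \draw[fill=gray!20] (0,0)--(6,0)--(2,4)--(3.2,1.8)--(2.5,0.8)--cycle;
  \draw[fill=gray!50] (2,4)--(0,0)--(2.5,0.8)--(1.8,1.8)--(3.2,1.8)--cycle;
  \draw (2.5,0.8)--(6,0)--(3.2,1.8);
  \draw (0,0)--(1.8,1.8)--(2,4);
  \draw[ultra thick] (0,0)--(2.5,0.8);
  \draw[ultra thick] (2,4)--(3.2,1.8);
  \node at (3,-0.3) {$e$};
  \node at (0.7,2.2) {$e'$};
  \node at (2.4,2.15) {$f$};
  \node at (2.5,1.42) {$A$};
  \node at (3.7,0.95) {\small $M^-$};
  \node at (1.65,0.98) {\small $M^+$};
\end{tikzpicture}
\hspace{0.8cm}
\begin{tikzpicture}[scale=0.62,baseline={(0,0)}]
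  \draw[dashed] (-1.8,3.6)--(2.6,-5.2);
  \draw[dotted] (-2.2,0)--(7,0);
  \draw (0,0)--(6,0)--(2,-4)--cycle;
  \draw[fill=gray!20] (0,0)--(6,0)--(4.176,5.355)--(3.382,2.544)
       --(2.5,1.7)--cycle;
  \draw (2.5,1.7)--(6,0)--(3.382,2.544);
  \draw[fill=gray!50] (0,0)--(-1.608,-2.560)--(-0.443,-2.921)
       --(-0.911,-4.240)--(2,-4)--cycle;
  \draw (0,0)--(-0.443,-2.921)--(2,-4);
  \draw (-0.443,-2.921)--(-1.619,-3.247)--(-0.911,-4.240)--cycle;
  \node at (3.1,-0.4) {$\bar e$};
  \node at (1.5,-1.9) {$\bar e'$};
  \node at (3,-1.7) {$\bar B$};
  \node at (2.6,0.75) {\small $\bar M^-$};
  \node at (0.45,-2.55) {\small $\bar M^+$};
  \node at (-1.75,-4) {$\bar A$};
  \node at (-1.1,3.3) {$L$};
\end{tikzpicture}
\caption{Left: a nested prismatoid from above, with the two lateral cuts in
bold. Right: its unfolding. The line $L$ separates $\bar M^-$ and $\bar B$
from $\bar M^+$ and $\bar A$.}\label{fig:unfold}
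\end{figure}

\section{Attaching the pieces to the base}\label{sec:glue}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lay out $B$ by a half turn about the $x$-axis, so that $\bar B$ is its mirror
image in $y\le0$. Attach $M^-$ along $e$ and $N$ along $e'$. The cut surface
is the disjoint union of $B$, $M^-\setminus e$ and $N\setminus e'$. By
Observations~\ref{obs:band} and~\ref{obs:top}, the unfolding is one-to-one on
each of $B$, $M^-$ and $N$.

The same observations place $\bar M^-$ in the closed half-plane that is
bounded by the line through $\bar e$ and lies opposite $\bar B$, and they do
the same for $\bar N$ and the line $L$ through $\bar e'$. Thus
$M^-\setminus e$ and $N\setminus e'$ are mapped outside $\bar B$. It remains
to show that $M^-\setminus e$ is mapped strictly to the side of $L$ that
contains $\bar B$.

Put $\alpha=-\sin\theta'\ge0$ and $\beta=-\cos\theta'>0$. The inner normal of
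$B$ at $e'$ is $(\alpha,-\beta)$, so for some $\gamma$ we have
\[
  B\subset\{\alpha x-\beta y\ge\gamma\},\qquad
  \bar B\subset\{\alpha x+\beta y\ge\gamma\},\qquad
  L=\{\alpha x+\beta y=\gamma\}.
\]
Let $p\in M^-\setminus e$. The facet $F_0$ is laid out by a rotation about the
$x$-axis, so it keeps its $x$-coordinates, and $\ph_0=0$. Follow the level
path from its start in $F_0$ to $p$, and let $m_k$ be the length walked in
$F_k$. Since $0\le\ph_k\le\theta_k<\pi$,
\[
  x(\bar p)-x(p)=\sum_k m_k(\cos\ph_k-\cos\theta_k)\ge0 .
\]
Next, $z_0=c_0\,y$, so Observation~\ref{obs:band} gives
$y(\bar p)\ge z(p)/c_0\ge0$. Also $y(p)\ge0$, because $\tilde p\in B$. As
$p\notin e$, the numbers $z(p)$ and $y(p)$ are not both zero, and so
$y(\bar p)>-y(p)$. Using $\tilde p\in B$ once more, we conclude that
\[
  \alpha\,x(\bar p)+\beta\,y(\bar p)
  \;>\;\alpha\,x(p)-\beta\,y(p)\;\ge\;\gamma .
  \qedhere
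\]
\end{proof}

\end{document}
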